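\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathscr C}
\newcommand{\Ho}{\textup{Ho}}
\newcommand{\HO}{\mathscr{H}\kern-2.5pt\textit{o}}
\newcommand{\HOinf}{\HO_\infty}
\newcommand{\HOcof}{\HO_{\textup{cof}}}
\newcommand{\nerve}{\textup{N}}
\newcommand{\h}{\textup{h}}
\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\op}{{\textup{op}}}
\newcommand{\blank}{{\textup{--}}}
\newcommand{\Hom}{{\textup{Hom}}}
\newcommand{\id}{{\textup{id}}}
\newcommand{\cone}{\triangleright}
\DeclareMathOperator{\colim}{colim}
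\DeclareMathOperator{\sk}{sk}

\begin{document}
\title[Comparing Homotopy Prederivators]{A Short Comparison of the Homotopy Prederivators of a Cofibration Category\\ and its Quasi-Category of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lenz's theorem that a cofibration category and its quasi-category of frames have pseudonaturally equivalent homotopy prederivators. The equivalence is induced by a single simplicial map, and the proof proceeds directly from the axioms of a cofibration category.
\end{abstract}
\maketitle

\section*{Introduction}
In \emph{homotopical algebra} a diagram commutes strictly, and homotopy enters only when the levelwise weak equivalences are inverted. In \emph{higher category theory} a diagram is homotopy coherent from the outset. Either way one obtains a homotopy category of $I$-shaped diagrams for each small category $I$, and as $I$ varies these form a \emph{prederivator}.

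A cofibration category $\C$ can be studied from both points of view. Its strict diagrams give the prederivator $\HOcof(\C)\colon I\mapsto\Ho(\C^I)$. Its coherent diagrams are the diagrams in Szumi\l{}o's \emph{quasi-category of frames} $\nerve_f\C$, and they give the prederivator $\HOinf(\nerve_f\C)\colon I\mapsto\h\big((\nerve_f\C)^{\nerve I}\big)$. The main theorem of \cite{lenz} says that the two agree.

\subsection*{Own results}
We give a new proof of this theorem:

\begin{thm*}[Lenz]
For cofibration categories $\C$ there are equivalences of prederivators $\HOcof(\C)\simeq\HOinf(\nerve_f\C)$, pseudonatural with respect to exact functors.
\end{thm*}

Dropping Reedy cofibrancy from the definition of $\nerve_f\C$ gives a larger simplicial set $\nerve_h\C$, which also receives a map from the ordinary nerve:
\begin{equation*}
\nerve\C\xrightarrow{\ \nu\ }\nerve_h\C\xleftarrow{\ \iota\ }\nerve_f\C.
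\end{equation*}
The proof rests on two observations about this zig-zag. First, $\HOinf$ makes sense for all simplicial sets, so $\nu$ and $\iota$ induce strict morphisms of prederivators, and compatibility with $2$-cells is automatic. Second, it suffices to choose \emph{one} Reedy cofibrant replacement, namely of the universal diagram on $\nerve_h\C$. This replacement is a homotopy inverse of $\iota$. It also replaces all other diagrams in a way that commutes strictly with restriction, and following it by a left Kan extension gives a quasi-inverse of the functor induced by $\nu$.

\subsection*{Previous results}
Lenz's proof uses the equivalence $\nerve_f(\C^{DK}_{\textup R})\simeq(\nerve_f\C)^K$ of Kapulkin and Szumi\l{}o \cite{frame-loc}, Szumi\l{}o's equivalence $\h\nerve_f\C\simeq\Ho(\C)$ \cite{szumilo}, and the equivalence $\Ho(\C^I)\simeq\Ho(\C^{DI})$ of Cisinski and R\u{a}dulescu-Banu \cite{approximation, cof}. It then constructs two intermediate prederivators and compares their $2$-cells by the calculus of mates. Today one can instead combine the identification of $\nerve_f\C$ with the $\infty$-categorical localization $L\C$ \cite{frame-loc} and Cisinski's theorem that $L(\C^I)\simeq(L\C)^{\nerve I}$ \cite[Theorem 7.9.8${}^\op$]{cisinski-book}. That deduction is brief, but only because the work is done in those two theorems.

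The proof below uses none of these results. It needs no cofibration structures on diagram categories, no calculus of fractions, and no theory of quasi-categories, not even the fact that $\nerve_f\C$ is one. Every homotopical statement that we need, beyond the functoriality of $\nerve_f$ presupposed by the theorem, is proved here.

Several of the ingredients are known. The simplicial set $\nerve_h\C$ is the $\widetilde{\nerve_h}(\C)$ of \cite[Section 3.3]{lenz}, where it serves to check one coherence condition. Lenz compares a localization of its homotopy category with $\h\nerve_f\C$ by replacing vertices, edges, and triangles, and our Section~\ref{sec:frames} is a refinement of his argument. Rectifying diagrams by Kan extension along the last vertex functor is a classical technique, cf.~\cite{chacholski-scherer, dhks}. Proposition~\ref{prop:lan} can be found in \cite[Section 9.5]{cof}, and the reduction to cones by which we prove it is modelled on \cite{chacholski-scherer}. Our contribution is the map $\nu$ as the means of comparison, together with the use of the universal replacement to invert both legs of the zig-zag.

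\subsection*{Technical assumptions}
We use Grothendieck universes as in \cite{lenz}, together with the axiom of choice. Categories and (semi-)simplicial sets are allowed to be large unless we call them small. The index categories $I,J$ are always small.

\section{A short review of cofibration categories and prederivators}

\subsection{Cofibration categories}
We use the same notion as \cite{lenz}.

\begin{defi}
A \emph{cofibration category} is a category $\C$ with classes of \emph{weak equivalences} and \emph{cofibrations} subject to the following axioms, in which a cofibration is called \emph{acyclic} if it is a weak equivalence.
\begin{enumerate}
\item Isomorphisms are acyclic cofibrations, and cofibrations compose. There is an initial object, and all maps out of it are cofibrations.
\item The weak equivalences have the $2$-out-of-$3$ property.
\item Every map is a cofibration followed by a weak equivalence.
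\item Pushouts of cofibrations along arbitrary maps, small coproducts of cofibrations, and countable composites of cofibrations exist and are cofibrations. They are acyclic if the given cofibrations are.\label{ax:colim}
\end{enumerate}
A functor is \emph{exact} if it preserves cofibrations, acyclic cofibrations, and the colimits in~(\ref{ax:colim}). This defines a category $\cat{COFCAT}$.
\end{defi}

From now on $\C$ is a cofibration category. Weak equivalences of diagrams in $\C$ are defined levelwise. The weak equivalences of $\C$ are known to be saturated \cite{approximation, cof}; we only need the following easy case.

\begin{lemma}\label{lemma:telescope}
Let $g\colon Y\to Z$ and $k\colon Z\to Y$ be maps such that $kg$ and $gk$ are weak equivalences. Then $g$ is a weak equivalence.
\begin{proof}
Successive factorizations give a sequence of cofibrations $Z_0\to Z_1\to\cdots$ with a weak equivalence to $Y\xrightarrow{g}Z\xrightarrow{k}Y\xrightarrow{g}\cdots$. Each $Z_n\to Z_{n+2}$ is acyclic, so both $Z_0$ and $Z_1$ map to $\colim_n Z_n$ by weak equivalences. By $2$-out-of-$3$, $Z_0\to Z_1$ is a weak equivalence, and hence so is $g$.
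\end{proof}
\end{lemma}

\subsection{Reedy cofibrant diagrams}
For a semisimplicial set $B$ let $DB$ be its category of elements. Its objects are the simplices of $B$, and a morphism from $\sigma\in B_m$ to $\tau\in B_n$ is an injective monotone map $i\colon[m]\to[n]$ with $i^*\tau=\sigma$. We apply $D$ to simplicial sets by forgetting the degeneracy operators (but keeping the degenerate simplices). We write $\Delta^n_\sharp$ for the semisimplicial set represented by $[n]$, and $\partial\Delta^n_\sharp$ for the result of removing its top simplex.

Given $X\colon DB\to\C$ and a semisimplicial set $A$ over $B$, we put
\begin{equation*}
|A|=\colim\big(DA\to DB\xrightarrow{X}\C\big)
\end{equation*}
if this exists. An $n$-simplex $\sigma$ makes $\Delta^n_\sharp$ an object over $B$ with $|\Delta^n_\sharp|=X(\sigma)$. The diagram $X$ is \emph{Reedy cofibrant} if for every $\sigma$ the \emph{latching object} $|\partial\Delta^n_\sharp|$ exists and the \emph{latching map} $|\partial\Delta^n_\sharp|\to X(\sigma)$ is a cofibration. This condition is visibly stable under restriction along any map $B'\to B$. The next two lemmas are standard, cf.~\cite[Chapter 9]{cof} and \cite[Lemma 1.9]{szumilo-frames}.

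\begin{lemma}\label{lemma:cells}
If $X$ is Reedy cofibrant, then $|A|$ exists for every small $A$ over $B$. The functor $|\blank|$ preserves small colimits and sends inclusions to cofibrations.
\begin{proof}
View $A$ as a presheaf on $DB$. A cocone from $X|_{DA}$ to $Z$ is the same as a map of presheaves $A\to\Hom(X(\blank),Z)$. So if $A=\colim_i A_i$ and all $|A_i|$ exist, then $|A|$ and $\colim_i|A_i|$ have the same universal property; in particular one exists if the other does. By the skeletal filtration every inclusion, for example $\varnothing\subset A$, is a countable composite of pushouts of coproducts of maps $\partial\Delta^n_\sharp\to\Delta^n_\sharp$. These maps are sent to latching maps, so Axiom~(\ref{ax:colim}) gives the remaining claims.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma:replacement}
Let $T\colon DB\to\C$ be a diagram that is Reedy cofibrant on $B'\subset B$. Then there is a weak equivalence $q\colon Q\to T$ such that $Q$ is Reedy cofibrant and $q$ is the identity on $DB'$.
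\begin{proof}
Suppose that $Q$ and $q$ have been constructed on $\sk_{n-1}B$, and let $\sigma\in B_n$. The latching object $L$ of $Q$ at $\sigma$ exists by Lemma~\ref{lemma:cells}, and $q$ induces a map $L\to T(\sigma)$. We factor it into a cofibration $L\to Q(\sigma)$ and a weak equivalence $q_\sigma$. For $\sigma\in B'$ the map is a latching map of $T$, so we can take $q_\sigma=\id$. These choices extend $Q$ and $q$ to $\sk_nB$.
\end{proof}
\end{lemma}

\subsection{Prederivators}
A \emph{prederivator} is a strict $2$-functor $\cat{Cat}^\op\to\cat{CAT}$. With pseudonatural transformations and modifications these form a $2$-category $\cat{PREDER}$; a morphism is \emph{strict} if it is $2$-natural. The prederivator $\HOcof(\C)$ sends $I$ to the strict localization $\Ho(\C^I)$ of $\C^I$ at the weak equivalences.

The left adjoint $\h$ of the nerve preserves finite products. Hence, following Joyal \cite{joyal}, \emph{all} simplicial sets form a $2$-category $\cat{SSET}$ with hom categories $\h(K^L)$, and $\nerve$ is a $2$-functor. Restricting representable $2$-functors along $\nerve$ gives a strict $2$-functor
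\begin{equation*}
\HOinf\colon\cat{SSET}\to\cat{PREDER},\qquad\HOinf(K)(I)=\h(K^{\nerve I}),
\end{equation*}
which sends simplicial maps to strict morphisms. For quasi-categories this is the usual homotopy prederivator, and $\HOinf(\nerve\C)(I)=\C^I$.

\begin{rk}\label{rk:tautological}
Write $i_k\colon I\to I\times[n]$ for the inclusion at $k$. An object $X$ of $\HOinf(K)(I\times[1])$ is an edge of $K^{\nerve I}$. The transformation $i_0\Rightarrow i_1$ corresponds to the identity of $I\times[1]$, so the component at $X$ of the induced transformation $i_0^*\Rightarrow i_1^*$ is just the class $[X]$ of this edge.
\end{rk}

We will also use the following textbook fact \cite[Proposition 6.2.16]{johnson-yau}: a pseudonatural transformation is an equivalence if and only if all its components are.

\section{Frames with and without cofibrancy}\label{sec:frames}
For a category $J$ we abbreviate $D\nerve J$ to $DJ$. The \emph{last vertex functor} $p\colon DJ\to J$ sends $\tau\colon[n]\to J$ to $\tau(n)$, and a morphism $i\colon[m]\to[n]$ with target $\tau$ to $\tau(i(m)\le n)$. It is natural in $J$ and surjective on objects.

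\begin{defi}
A diagram $D[n]\to\C$ is \emph{homotopical} if it sends every morphism whose image under $p$ is an identity to a weak equivalence. Such diagrams are the $n$-simplices of a simplicial set $\nerve_h\C$. The Reedy cofibrant ones form a simplicial subset $\iota\colon\nerve_f\C\hookrightarrow\nerve_h\C$, Szumi\l{}o's \emph{quasi-category of frames} \cite{szumilo-frames}.
\end{defi}

Exact functors preserve weak equivalences (by Ken Brown's Lemma) and Reedy cofibrant diagrams. They act on $\nerve_f$ and $\nerve_h$ by postcomposition, and $\iota$ is strictly natural.

Let $K$ be a simplicial set. A functor $X\colon DK\to\C$ is the same as a compatible family of functors $X_\sigma\colon D[n]\to\C$ for the simplices $\sigma\colon\Delta^n\to K$, via $X_\sigma=X\circ D\sigma$ and $X(\sigma)=X_\sigma(\id_{[n]})$. We call $X$ \emph{homotopical} if all $X_\sigma$ are, and write $\C^{DK}$ for the category of such diagrams. Thus homotopical diagrams are the same as simplicial maps $K\to\nerve_h\C$, and we identify the two. Such a map lands in $\nerve_f\C$ if and only if the diagram is Reedy cofibrant.

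\begin{rk}\label{rk:homotopical}
A homotopical diagram sends the inclusion of the last vertex into any simplex to a weak equivalence, and likewise both inclusions of a vertex into a degenerate edge (these come from $D[0]$). By $2$-out-of-$3$, any diagram weakly equivalent to a homotopical one is homotopical.
\end{rk}

\begin{constr}\label{constr:bracket}
An $n$-simplex of $\nerve(\C^{DK})$ is a functor $DK\times[n]\to\C$ that is homotopical in the first variable. Its restriction along
\begin{equation}\label{eq:max}
D(K\times\Delta^n)\to DK\times[n],\qquad(\sigma,w)\mapsto(\sigma,\max w)
\end{equation}
is homotopical, so it is an $n$-simplex of $(\nerve_h\C)^K$. This defines a simplicial map, and applying $\h$ gives a functor
\begin{equation*}
\langle\blank\rangle\colon\C^{DK}\to\h\big((\nerve_h\C)^K\big).
\end{equation*}
It is the identity on objects and commutes with restriction in $K$.
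\end{constr}

\begin{lemma}\label{lemma:invert}
If $\alpha$ is a weak equivalence in $\C^{DK}$, then $\langle\alpha\rangle$ is invertible.
\begin{proof}
Let $E\supset\Delta^1$ be the nerve of the contractible groupoid on $\{0,1\}$; its $m$-simplices are all maps $w\colon[m]\to\{0,1\}$, monotone or not. Passing to a face cannot increase $\max w$, so the formula (\ref{eq:max}) also defines a functor $D(K\times E)\to DK\times[1]$. Its composite with $\alpha\colon DK\times[1]\to\C$ is homotopical, because $\alpha$ is homotopical in the first variable and sends all morphisms in the second variable to weak equivalences. So the edge representing $\langle\alpha\rangle$ extends to $E\to(\nerve_h\C)^K$, and $\h E$ is a groupoid.
\end{proof}
\end{lemma}

\begin{constr}\label{constr:universal}
Let $T\colon D\nerve_h\C\to\C$ be the \emph{universal} homotopical diagram, corresponding to the identity of $\nerve_h\C$. We fix once and for all a replacement $q\colon Q\to T$ as in Lemma~\ref{lemma:replacement} that is the identity on $D\nerve_f\C$. As $Q$ is homotopical and Reedy cofibrant, it is a simplicial map $r\colon\nerve_h\C\to\nerve_f\C$.

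Restricting $q$ along any $X\colon K\to\nerve_h\C$ gives a Reedy cofibrant replacement $q_X\colon QX\to X$ in $\C^{DK}$. By construction, for every $u\colon L\to K$ we have
\begin{equation}\label{eq:q-strict}
Q(u^*X)=u^*QX\qquad\text{and}\qquad q_{u^*X}=u^*q_X.
\end{equation}
We neither claim nor need that $X\mapsto QX$ is a functor on $\C^{DK}$.
\end{constr}

\begin{prop}\label{prop:iota}
The maps $\iota$ and $r$ are mutually inverse equivalences in the $2$-category $\cat{SSET}$.
\begin{proof}
We have $r\iota=\id$, and $\kappa\mathrel{:=}\langle q\rangle\colon\iota r\Rightarrow\id$ is invertible by Lemma~\ref{lemma:invert}.
\end{proof}
\end{prop}

\begin{constr}\label{constr:nu}
Let $\nu\colon\nerve\C\to\nerve_h\C$ be the simplicial map sending $F\colon[n]\to\C$ to $p^*F=F\circ p$. The component $\C^I\to\h\big((\nerve_h\C)^{\nerve I}\big)$ of the strict morphism $\HOinf(\nu)$ sends a diagram $F$ to $p^*F$. It sends a map $f$ to $\langle p^*f\rangle$, because the last vertex functor of $I\times[1]$ is $(\sigma,w)\mapsto(p\sigma,\max w)$. By Lemma~\ref{lemma:invert} it inverts weak equivalences, so $\HOinf(\nu)$ descends to a strict morphism
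\begin{equation*}
\bar\nu\colon\HOcof(\C)\to\HOinf(\nerve_h\C).
\end{equation*}
Like $\nu$, it is strictly natural in all functors that preserve weak equivalences.
\end{constr}

\section{The comparison result}
It remains to show that $\bar\nu$ is a levelwise equivalence.

\subsection{Kan extension along the last vertex functor}
The \emph{cone} $A^\cone$ of a semisimplicial set $A$ is obtained by adding a vertex $\infty$ and, for every $\sigma\in A_n$, an $(n+1)$-simplex $\sigma\infty$. Its faces are $d_{n+1}(\sigma\infty)=\sigma$ and $d_i(\sigma\infty)=(d_i\sigma)\infty$ for $i\le n$, the latter to be read as $\infty$ if $n=0$. For example, $(\Delta^n_\sharp)^\cone=\Delta^{n+1}_\sharp$.

\begin{lemma}\label{lemma:cone}
Let $A$ be small and let $Y\colon D(A^\cone)\to\C$ be Reedy cofibrant. If all maps $Y(\infty)\to Y(\sigma\infty)$ are weak equivalences, then so is $Y(\infty)\to|A^\cone|$.
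\begin{proof}
By Lemma~\ref{lemma:cells} and the skeletal filtration of $A$, this map is a countable composite of pushouts of coproducts of the cofibrations
\begin{equation*}
j_\sigma\colon|(\partial\Delta^n_\sharp)^\cone|\to|(\Delta^n_\sharp)^\cone|=Y(\sigma\infty),\qquad\sigma\in A_n.
\end{equation*}
So the lemma holds for $(A,Y)$ as soon as all $j_\sigma$ are acyclic. We prove the latter for all $(A,Y)$ at once by induction on $n$. As $\partial\Delta^n_\sharp$ only has simplices of dimension less than $n$ (and none if $n=0$), the lemma holds for it, i.e.~$Y(\infty)\to|(\partial\Delta^n_\sharp)^\cone|$ is a weak equivalence. Hence so is $j_\sigma$ by $2$-out-of-$3$.
\end{proof}
\end{lemma}

\begin{prop}\label{prop:lan}
Every Reedy cofibrant homotopical diagram $X\colon DJ\to\C$ has a left Kan extension $p_!X\colon J\to\C$ along $p$, and the unit $X\to p^*p_!X$ is a weak equivalence.
\begin{proof}
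We have $p\downarrow j\cong D(J\downarrow j)$ over $DJ$, so by Lemma~\ref{lemma:cells} the Kan extension exists and is given by $(p_!X)(j)=|\nerve(J\downarrow j)|$. Both $X$ and $p^*p_!X$ send inclusions of last vertices to weak equivalences, so it suffices to consider the unit at a vertex $j$. There it is the structure map of the colimit at the terminal object of $J\downarrow j$. Replacing $J$ by $J\downarrow j$, we thus have to show: if $t\in J$ is terminal and $A=\nerve J$, then the structure map $f\colon X(t)\to|A|$ is a weak equivalence.

There is a semisimplicial retraction $s\colon A^\cone\to A$ that sends $\infty$ to $t$ and $\sigma\infty$ to $\sigma$ followed by the unique arrow to $t$. The inclusion and $s$ induce maps
\begin{equation*}
X(t)\xrightarrow{\ f\ }|A|\xrightarrow{\ g\ }|A^\cone|\xrightarrow{\ k\ }|A|,\qquad kg=\id.
\end{equation*}
By Remark~\ref{rk:homotopical}, Lemma~\ref{lemma:cone} applies to $Y=X\circ Ds$, and both maps in $Y(t)\to Y(t\infty)\gets Y(\infty)$ are weak equivalences. Hence the structure map $gf\colon Y(t)\to|A^\cone|$ is a weak equivalence. So is $gk$, because $(gk)(gf)=gf$. Now Lemma~\ref{lemma:telescope} shows that $g$ is a weak equivalence, and therefore $f$ is one too.
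\end{proof}
\end{prop}

\subsection{Rectifying coherent diagrams}

\begin{constr}
For $X\in\C^{DJ}$ let $RX=p_!QX\in\C^J$, with unit $\eta_X\colon QX\to p^*RX$. Maps $f\colon RX\to F$ in $\C^J$ correspond bijectively to their \emph{transposes} $p^*f\circ\eta_X\colon QX\to p^*F$. By Proposition~\ref{prop:lan}, $\eta_X$ is a weak equivalence, so $f$ is a weak equivalence whenever its transpose is. For $u\colon I\to J$ and $F\in\C^J$ we therefore get, using (\ref{eq:q-strict}), weak equivalences
\begin{align*}
c_{u,X}&\colon R(u^*X)\to u^*RX&&\text{with transpose $u^*\eta_X$,}\\
\epsilon_F&\colon R(p^*F)\to F&&\text{with transpose $q_{p^*F}$.}
\end{align*}
Moreover, Lemma~\ref{lemma:invert} gives an isomorphism
\begin{equation*}
\zeta_X=\langle\eta_X\rangle\circ\langle q_X\rangle^{-1}\colon X\to\bar\nu(RX)\qquad\text{in $\HOinf(\nerve_h\C)(J)$.}
\end{equation*}
\end{constr}

\begin{lemma}
For all $v\colon I'\to I$ and $u\colon I\to J$ we have
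\begin{align}
v^*c_{u,X}\circ c_{v,u^*X}&=c_{uv,X},\label{eq:c}\\
u^*\epsilon_F\circ c_{u,p^*F}&=\epsilon_{u^*F},\label{eq:epsilon}\\
\bar\nu(c_{u,X})\circ\zeta_{u^*X}&=u^*\zeta_X.\label{eq:zeta}
\end{align}
\begin{proof}
By definition $p^*c_{u,X}\circ\eta_{u^*X}=u^*\eta_X$. Applying $\langle\blank\rangle$ and using (\ref{eq:q-strict}) gives (\ref{eq:zeta}). The same equation shows that if $f\colon RX\to F$ has transpose $g$, then $u^*f\circ c_{u,X}$ has transpose $u^*g$. So both sides of (\ref{eq:c}) have transpose $v^*u^*\eta_X$, and both sides of (\ref{eq:epsilon}) have transpose $u^*q_{p^*F}=q_{p^*u^*F}$.
\end{proof}
\end{lemma}

The first of these identities will give a functor inverse to $\bar\nu$, and the other two will give the required natural isomorphisms.

\begin{prop}\label{prop:nu}
For every $I$ the functor $\bar\nu\colon\Ho(\C^I)\to\h\big((\nerve_h\C)^{\nerve I}\big)$ is an equivalence of categories.
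\begin{proof}
An $n$-simplex of $(\nerve_h\C)^{\nerve I}$ is a diagram $X\in\C^{D(I\times[n])}$, with vertices $X_k=i_k^*X$. Its rectification $RX\colon I\times[n]\to\C$ provides maps $a_{kl}\colon i_k^*RX\to i_l^*RX$ in $\C^I$ for $k\le l$, and we have weak equivalences $c_k\mathrel{:=}c_{i_k,X}\colon R(X_k)\to i_k^*RX$. So we can define a functor
\begin{equation*}
\rho(X)\colon[n]\to\Ho(\C^I),\qquad k\mapsto R(X_k),\quad(k\le l)\mapsto c_l^{-1}a_{kl}\,c_k.
\end{equation*}
Let $\theta\colon[m]\to[n]$ be monotone and $u=\id_I\times\theta$. Write $a'_{kl}$ and $c'_k$ for the maps associated to $u^*X$, and put $b_k=i_k^*c_{u,X}$. Then $c_{\theta k}=b_kc'_k$ by (\ref{eq:c}), and $a_{\theta k,\theta l}\,b_k=b_l\,a'_{kl}$ because $c_{u,X}$ is a map of diagrams on $I\times[m]$. Hence $\rho(X)\circ\theta=\rho(u^*X)$. Thus $\rho$ is a simplicial map to $\nerve\Ho(\C^I)$, or equivalently a functor
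\begin{equation*}
\rho\colon\h\big((\nerve_h\C)^{\nerve I}\big)\to\Ho(\C^I),
\end{equation*}
given on objects by $R$. We claim that the isomorphisms $\epsilon_F\colon\rho\bar\nu F\to F$ and $\zeta_X\colon X\to\bar\nu\rho X$ are natural. It is enough to check this on morphisms of $\C^I$ and on edges of $(\nerve_h\C)^{\nerve I}$, respectively.

Let $f\colon F_0\to F_1$ be a morphism of $\C^I$, viewed as $F\colon I\times[1]\to\C$, so that $\bar\nu(f)$ is the class of the edge $X=p^*F$. Since $\epsilon_F$ is a map of diagrams on $I\times[1]$, we have $f\circ i_0^*\epsilon_F=i_1^*\epsilon_F\circ a_{01}$. By (\ref{eq:epsilon}), $i_k^*\epsilon_F=\epsilon_{F_k}c_k^{-1}$ in $\Ho(\C^I)$, and so
\begin{equation*}
f\circ\epsilon_{F_0}=\epsilon_{F_1}\circ c_1^{-1}a_{01}c_0=\epsilon_{F_1}\circ\rho\bar\nu(f).
\end{equation*}

Now let $X$ be any edge. By Remark~\ref{rk:tautological}, naturality of $i_0^*\Rightarrow i_1^*$ with respect to the morphism $\zeta_X\colon X\to p^*RX$ of $\HOinf(\nerve_h\C)(I\times[1])$ says that $i_1^*\zeta_X\circ[X]=\bar\nu(a_{01})\circ i_0^*\zeta_X$. By (\ref{eq:zeta}), $i_k^*\zeta_X=\bar\nu(c_k)\circ\zeta_{X_k}$, and so
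\begin{equation*}
\zeta_{X_1}\circ[X]=\bar\nu(c_1^{-1}a_{01}c_0)\circ\zeta_{X_0}=\bar\nu\rho[X]\circ\zeta_{X_0}.\qedhere
\end{equation*}
\end{proof}
\end{prop}

\subsection{Proof of the theorem}

\begin{thm}[Lenz]\label{thm:main}
The strict morphisms $\Gamma_\C=\HOinf(r)\circ\bar\nu$, induced by the simplicial maps $r\nu\colon\nerve\C\to\nerve_f\C$, are the components of a pseudonatural equivalence
\begin{equation*}
\Gamma\colon\HOcof\Longrightarrow\HOinf\circ\nerve_f
\end{equation*}
of functors $\cat{COFCAT}\to\cat{PREDER}$. Up to isomorphism, $\Gamma$ does not depend on the chosen replacements.
\begin{proof}
By Propositions~\ref{prop:iota} and~\ref{prop:nu}, each $\Gamma_\C$ is a levelwise equivalence and hence an equivalence of prederivators.

Let $G\colon\C\to\C'$ be exact, and mark the data belonging to $\C'$ with a prime. As $\iota'$ is an equivalence in $\cat{SSET}$ and $\iota'\circ\nerve_fG=\nerve_hG\circ\iota$, there is a unique $2$-cell $\omega_G\colon\nerve_fG\circ r\Rightarrow r'\circ\nerve_hG$ such that
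\begin{equation}\label{eq:omega}
(\kappa'\,\nerve_hG)\cdot(\iota'\omega_G)=(\nerve_hG)\,\kappa,
\end{equation}
and it is invertible. Uniqueness gives $\omega_\id=\id$ and $\omega_{HG}=(\omega_H\,\nerve_hG)\cdot((\nerve_fH)\,\omega_G)$, since the right hand sides satisfy the respective instances of (\ref{eq:omega}). So $r$ is pseudonatural. As $\HOinf$ is a $2$-functor and $\bar\nu$ is strictly natural, $\Gamma$ is pseudonatural as well. It is an equivalence because its components are.

Finally, (\ref{eq:omega}) says that $\kappa$ is a modification, so $\HOinf(\iota)\circ\Gamma\cong\bar\nu$. This determines $\Gamma$ up to isomorphism, because $\HOinf(\iota)$ is an equivalence and neither $\iota$ nor $\bar\nu$ involves any choices.
\end{proof}
\end{thm}

\section{Applications}
Lenz's applications of the theorem, in particular that $\HOinf$ of a complete and cocomplete quasi-category is a derivator and that $\HOcof(\C)$ is strong, use only its statement and follow as in \cite[Section 4]{lenz}. We note one further consequence of the above proof. A functor that merely preserves weak equivalences need not act on frames by postcomposition, but it does act on $\nerve_h$.

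\begin{cor}
Let $G\colon\C\to\C'$ be a functor between cofibration categories that preserves weak equivalences, and put $\widetilde G=r'\circ\nerve_hG\circ\iota\colon\nerve_f\C\to\nerve_f\C'$. Then $\HOinf(\widetilde G)\circ\Gamma_\C\cong\Gamma_{\C'}\circ\HOcof(G)$ as morphisms of prederivators.
\begin{proof}
By Proposition~\ref{prop:iota} we have $\widetilde G\circ r\cong r'\circ\nerve_hG$. Now apply $\HOinf$, precompose with $\bar\nu$, and use that $\bar\nu$ is natural in $G$.
\end{proof}
\end{cor}

\frenchspacing
\end{document}
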